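\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\spn}{span}

\title[Stability ranges for symplectic groups]{Homology stability ranges for symplectic groups over commutative rings}
\author{Claude}
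\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove homology stability of slope one for symplectic groups over all commutative rings of finite stable rank. The coefficients are $\Z$ if the ring has no residue field $\F_2$, and $\Z[1/2]$ otherwise. The range is optimal for Dedekind domains, so Schlichting's range of slope two for local rings with infinite residue field fails for general rings. We show that his range does extend to semilocal rings with large, possibly finite, residue fields, and that it is optimal over global fields and over $\C$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring, and let $\Sp_{2n}(R)$ be the isometry group of the standard alternating form on $R^{2n}$. Schlichting \cite[Theorem 1.1]{Sch} proved that
\begin{equation}\label{eq:two}
H_d(\Sp_{2n}(R),\Sp_{2n-2}(R);\Z)=0,\qquad d<2n,
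\end{equation}
if $R$ is local with infinite residue field. We study what happens when these hypotheses are removed. Write $\sr(R)$ for the stable rank of $R$. It is $1$ for semilocal rings, and at most $\dim R+1$ for noetherian rings. Our first result is proved as Theorem \ref{thm:main} below.

\begin{theorem}\label{thm:I}
Let $R$ be a commutative ring of finite stable rank. Put $\Lambda=\Z$ if $R$ has no residue field $\F_2$, and $\Lambda=\Z[1/2]$ otherwise. Then
\[
H_d(\Sp_{2n}(R),\Sp_{2n-2}(R);\Lambda)=0,\qquad 2n\geq 2d+\sr(R).
\]
\end{theorem}

Thus, for local rings and for Dedekind domains, the map
\[
H_d(\Sp_{2n}(R);\Lambda)\longrightarrow H_d(\Sp_{2n+2}(R);\Lambda)
\]
is onto for $d\leq n$ and bijective for $d<n$. Inverting $2$ cannot be avoided for $R=\Z$ or $\F_2$, because $\Sp_6(R)$ is then perfect and $\Sp_4(R)$ is not.

Stability of slope $1/2$ is due to Charney \cite{Cha} for Dedekind domains and to Mirzaii and van der Kallen \cite{MvdK} for rings of finite unitary stable rank. The best range known so far in that generality is the one of Sierra and Wahl \cite{SiW}, which has slope $2/3$. Slope one was obtained by Mirzaii \cite{Mir} for local rings with infinite residue field, and by Essert \cite{Ess} and Sprehn--Wahl \cite{SpW} for fields, the latter treating all fields except $\F_2$. For the rational homology of $\Sp_{2n}(\Z)$ it follows from Borel's method; see \cite{Tsh}.

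Our second result contains Schlichting's theorem. Following van der Kallen \cite{vdK77}, call $R$ \emph{$k$-fold stable} if for any $k$ unimodular pairs $(a_i,b_i)$ there is $t\in R$ such that all $a_i+b_it$ are units. A semilocal ring is $k$-fold stable if its residue fields have more than $k$ elements. The following is Theorem \ref{thm:two} below.

\begin{theorem}\label{thm:II}
For every $n\geq1$ there is an integer $k(n)$ such that \eqref{eq:two} holds for all $k(n)$-fold stable commutative rings $R$.
\end{theorem}

This applies to $\Z_{(p)}$ and $\Z/p^j$ when $p>k(n)$. It applies for all $n$ to semilocal rings with infinite residue fields, and to rings over which every primitive polynomial represents a unit.

For elementary linear groups over algebras over an infinite field, the local stability range persists after a shift by the stable rank \cite{Euler}. One might therefore expect \eqref{eq:two} to hold for such algebras up to an additive constant. This is false, by the first part of the next result, which combines Theorems \ref{thm:curve} and \ref{thm:field}.

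\begin{theorem}\label{thm:III}
Let $n\geq1$.
\begin{enumerate}
\item If $R=\C[x,y]/(y^2-x^3+x)$, then $H_n(\Sp_{2n}(R),\Sp_{2n-2}(R);\Q)\neq0$.
\item If $R$ is a local ring whose residue field is a global field, or contains $\Q(t)$ or $\F_p(u,t)$, then $H_{2n}(\Sp_{2n}(R),\Sp_{2n-2}(R);\Z)\neq0$.
\end{enumerate}
\end{theorem}

So the slope in Theorem \ref{thm:I} is optimal, and for rings of stable rank two the range itself is optimal for every $n$. We do not know whether the additive constant is optimal when $\sr(R)>2$. The lower bound for the group in (2) given in \cite[Theorem 1.2]{Sch} is the Milnor--Witt group $K^{MW}_{2n}(R)$. It vanishes, for example, for $R=\Q(i)$ and $n\geq2$, a case covered by (2).

Both stability theorems are proved by showing that a spectral sequence degenerates at $E^2$. As in \cite{NS} and \cite{Sch}, we do this by lifting cycles of orbits to cycles supported in a small submodule. For Theorem \ref{thm:I} no general position argument is available, so we allow arbitrary Gram matrices and prove stability for all the resulting stabilisers at the same time. The main new ingredient is the lifting result Proposition \ref{prop:lift}. For Theorem \ref{thm:II} we use the complex of \cite{SS} and follow the plan of \cite{Sch}, but a single family of cycles replaces the determinant computation of \cite[\S6]{Sch}. Theorem \ref{thm:III} comes from a cup length estimate on a Bruhat--Tits building.

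\section{Unimodular sequences}

This section fixes notation and records the two consequences of finite stable rank that we need. Until the end of Section \ref{sec:stab}, $R$ and $\Lambda$ are as in Theorem \ref{thm:I}, homology has coefficients in $\Lambda$, and $\rho\geq1$ is an integer with $\sr(R)\leq2\rho$. Recall what this inequality means: if $x\in R^j$, $j\geq 2\rho$, and $(x,b)\in R^{j+1}$ is unimodular, then $x+bx'$ is unimodular for some $x'\in R^j$.

A \emph{symplectic module} is a finitely generated projective module with a perfect alternating form $\la\ ,\ \ra$. A pair $(x,x^*)$ is \emph{hyperbolic} if $\la x,x^*\ra=1$. We write $\HH$ for the hyperbolic plane, $\Sp_{2n}=\Sp(\HH^n)$, and $\Sp_{2n-1}\subset\Sp_{2n}$ for the stabiliser of the first basis vector. The inclusion $\Sp_{2n-2}\subset\Sp_{2n-1}$ has a retraction. If $M=N\perp P$, we regard $\Sp(N)$ and $\Sp(P)$ as commuting subgroups of $\Sp(M)$. The pointwise stabiliser of a submodule $U$ is denoted by $\Sp(M;U)$.

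For $\la e,x\ra=0$ and $c\in R$ we have the Eichler transformation and the transvection
\[
E(e,x)y=y+\la x,y\ra e+\la e,y\ra x,\qquad T(e,c)y=y+c\la e,y\ra e.
\]
Both are isometries, and they lie in $\Sp(M;U)$ if $e,x\in U^\perp$.

A sequence in $M$ is \emph{unimodular} if it is a basis of a direct summand. It is \emph{unimodular modulo} a direct summand $U$ if its image in $M/U$ is unimodular. The next lemma is a variant of the classical transitivity theorems of Bass and Vaserstein.

\begin{lemma}\label{lem:move}
Let $M=N\perp\HH^g$ with $g\geq\rho$, and let $U$ be a direct summand of $N$. Let $y\in M$ be unimodular modulo $U$, and let $\nu\in N$ satisfy $y-\nu\in U^\perp$.
\begin{enumerate}
\item The $\Sp(M;U)$-orbit of $y$ contains $\nu+x$ for some unimodular $x\in\HH^g$.
\item If $\nu$ is unimodular modulo $U$, then this orbit contains $\nu$.
\end{enumerate}
In particular, $\Sp_{2g+2}$ is transitive on unimodular vectors and on hyperbolic pairs.
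\end{lemma}

\begin{proof}
Write $y=\nu_0+x$ with $\nu_0\in N$ and $x\in\HH^g$. The linear forms on $N/U$ are the $\la e,-\ra$ with $e\in N\cap U^\perp$. So there is such an $e$ with $(x,\la e,\nu_0\ra)$ unimodular, and then $x+\la e,\nu_0\ra x'$ is unimodular for some $x'\in\HH^g$. After applying $E(e,x')$ we may assume that $x$ is unimodular.

Now take $e=\nu-\nu_0$ and $x'\in\HH^g$ with $\la x',x\ra=1$. Then $E(e,x')y=\nu+x+\la e,\nu_0\ra x'$, and the component in $\HH^g$ pairs to $1$ with $x'$. This proves (1). For (2), choose $e\in N\cap U^\perp$ with $\la e,\nu\ra=1$; then $E(e,-x)(\nu+x)=\nu$. For the last statement apply (2) to $N=\HH$, first with $U=0$ and then with $U$ spanned by the first basis vector.
\end{proof}

Any set of sequences that is closed under taking subsequences spans a chain complex. Sequences of length $q$ have degree $q$, the empty sequence included. The differential is $\partial=\sum(-1)^{i+1}\partial_i$, where $\partial_i$ omits the $i$-th entry. We write $x*y$ for $(x,y_1,\dots,y_q)$ and extend linearly, so that $\partial(x*y)=y-x*\partial y$.

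\begin{theorem}[{van der Kallen \cite[Theorem 2.6]{vdK80}}]\label{thm:vdK}
Let $M$ be free with basis $b_1,b_2,\dots$, and let $L$ be the span of $b_1,\dots,b_\ell$. Let $\A$ be $L$ or $b_{\ell+1}+L$, and let $u$ be a unimodular sequence of length $r\geq0$ in $M$. The complex of sequences $y$ in $\A$ such that $(u,y)$ is unimodular is exact in degrees $\leq\ell-r-\sr(R)$.
\end{theorem}

Let $\Skew_q$ be the set of alternating $q\times q$ matrices over $R$, and put $S_q=\Lambda[\Skew_q]$. Deleting rows and columns makes $S_*$ a complex, whose module of $q$-cycles we denote by $Z_q$. The Gram matrix $\Gamma(y)=(\la y_i,y_j\ra)$ defines a chain map from any complex of sequences in a symplectic module to $S_*$. Let $1*Y$ be obtained from $Y$ by adding a first row $(0,1,\dots,1)$ and the corresponding column. Then $Y\mapsto1*Y$ is a contraction of $S_*$. Note that $Z_1=0$ and $Z_2=S_2$.

\section{The spectral sequence and its permanent cycles}

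Here we isolate the formal part of both stability proofs. A complex $C_*$ of $G$-modules in degrees $\geq0$ has a spectral sequence
\begin{equation}\label{eq:ss}
E^1_{p,q}=H_p(G;C_q)\Rightarrow H_{p+q}(G;C_*),\qquad d^r:E^r_{p,q}\to E^r_{p+r-1,q-r}.
\end{equation}
An element of $E^1$ is a \emph{permanent cycle} if all differentials vanish on it. The permanent cycles form a submodule which contains the $d^1$-boundaries.

If $\zeta\in C_q$ is fixed by a subgroup $K\subset G$ and $\alpha\in H_p(K)$, we write $[\alpha,\zeta]\in E^1_{p,q}$ for the induced class. Inner automorphisms act trivially on homology, so
\begin{equation}\label{eq:conj}
[h\alpha h^{-1},h\zeta]=[\alpha,\zeta],\qquad h\in G.
\end{equation}

\begin{lemma}\label{lem:perm}
Let $\zeta\in C_q$ be a cycle fixed by a subgroup $K\subset G$.
\begin{enumerate}
\item Every $[\alpha,\zeta]$ with $\alpha\in H_p(K)$ is a permanent cycle.
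\item Let $X$ be a $K$-set and $c:X\to C_{q+1}$ an equivariant map with $\partial c(\xi)=\zeta$ for all $\xi\in X$. Then $c_*$ maps the kernel of $H_p(K;\Lambda[X])\to H_p(K)$ to permanent cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
The data define $K$-equivariant chain maps to $C_*$, from $\Lambda$ placed in degree $q$ and from $\Lambda[X]\to\Lambda$ placed in degrees $q+1,q$. In the spectral sequences of these two complexes, $d^r=0$ for $r\geq2$.
\end{proof}

\begin{lemma}\label{lem:edge}
Suppose that $C_*$ is exact in degrees $\leq d$, and that all $d^1$-cycles in $E^1_{p,q}$ with $p+q=d+1$ and $q\geq2$ are permanent cycles. Then $E^2_{d,0}=E^2_{d-1,1}=0$.
\end{lemma}

\begin{proof}
No differential $d^r$ with $r\geq2$ leaves these two terms, and those arriving are zero. The abutment vanishes in degree $d$.
\end{proof}

Finally, for any map $\eps:A\to A'$ of $\Lambda$-modules we have
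\begin{equation}\label{eq:ker}
\ker\bigl(\eps\otimes\partial:A\otimes S_q\to A'\otimes S_{q-1}\bigr)=A\otimes Z_q+\ker(\eps)\otimes S_q.
\end{equation}
Indeed, $S_q=Z_q\oplus S'_q$, and $\partial$ maps $S'_q$ isomorphically onto the free direct summand $Z_{q-1}$ of $S_{q-1}$. The same holds for any complex of free $\Lambda$-modules that is exact in degree $q-1$.

\section{Normal sequences}

In this section we introduce the two complexes used for Theorem \ref{thm:I}, describe their orbits, and lift cycles of Gram matrices to them.

\begin{definition}
A symplectic module $N$ is a \emph{hull} of a submodule $U$ if $N=U\oplus U'$ for some free totally isotropic submodule $U'$.
\end{definition}

If $U$ is free of half the rank of $N$, then any totally isotropic complement $U'$ is dual to $U$ under the form, hence free, and $N$ is hyperbolic. We treat two cases side by side.

\smallskip\noindent
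\emph{The linear case.} Here $M=\HH^n$, $U=0$ and $\A=M$. Put $N_q=\HH^q$ and $g_q=n-q$.

\smallskip\noindent
\emph{The affine case.} Here $M=N\perp\HH^g$ and $N=U\oplus U'$, where $U$ and $U'$ are free of the same rank $r\geq1$ and $U'$ is totally isotropic. Write $U'=Rf\oplus U'_1$ with $U'_1$ free of rank $r-1$, and choose $e\in N\cap U^\perp$ with $\la e,f\ra=1$. Put $\A=f+U^\perp$, $N_q=N\perp\HH^{q-1}$ and $g_q=g-q+1$.

\smallskip
In both cases $M=N_q\perp\HH^{g_q}$ whenever $q\geq1$ and $g_q\geq0$. The group $G=\Sp(M;U)$ acts on the complex $C_*$ of sequences in $\A$ that are unimodular modulo $U$.

\begin{lemma}\label{lem:acyc}
Let $d\geq1$, and suppose that $g_1\geq d+\rho-1$. Then $C_*$ is exact in degrees $\leq d$, and $G$ is transitive on its sequences of length one.
\end{lemma}

\begin{proof}
Transitivity is Lemma \ref{lem:move}. In the linear case, Theorem \ref{thm:vdK} gives exactness in degrees $\leq2n-2\rho$, and $2n-2\rho\geq2d$. In the affine case, $M=U^\perp\oplus U'$ with $U^\perp$ free of rank $r+2g$. So we get exactness in degrees $\leq2g-2\rho$, and $2g-2\rho\geq2d-2$. This suffices if $d\geq2$.

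For $d=1$ we must show that the graph formed by the sequences of length one and two is connected. Write the image of a vertex $y$ in $M/U=Rf\oplus U'_1\oplus\HH^g$ as $tf+\nu+x$. There are $\beta\in R$ and a linear form $\lambda$ on $U'_1$ such that $(x,t\beta+\lambda(\nu))$ is unimodular. Choose $x'\in\HH^g$ with $x+(t\beta+\lambda(\nu))x'$ unimodular. Then $y-t(f-\beta x')\equiv\nu+x+t\beta x'$ is unimodular in $U'_1\oplus\HH^g$, so $y$ is adjacent to $f-\beta x'$. The vertices in $f+\HH^g$ are all connected to each other, since every element of $\HH^g$ is a sum of two unimodular vectors.
\end{proof}

\begin{definition}
In the linear case, a sequence $y=(y_1,\dots,y_q)$ is \emph{normal} if it is unimodular and $\HH^q$ is a hull of its span. In the affine case, $y$ is \emph{normal} if
\[
y_i=f+c_ie+x_i,\qquad c_i\in R,\quad x_i\in\HH^{q-1},
\]
and $(x_2-x_1,\dots,x_q-x_1)$ is normal in the linear sense.
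\end{definition}

Normality does not depend on the order of the entries. In the affine case,
\begin{equation}\label{eq:gram}
\la y_i,y_j\ra=\la x_i,x_j\ra+c_i-c_j.
\end{equation}
For $q\geq2$, let $X_q$ be the set of hyperbolic pairs in $\HH^{g_{q-1}}$. Each $\xi\in X_q$ defines an isometric embedding $\iota_\xi:N_q=N_{q-1}\perp\HH\to M$, which is the identity on $N_{q-1}$ and sends the basis of $\HH$ to $\xi$.

\begin{lemma}\label{lem:normal}
Let $q\geq1$ and $g_q\geq0$.
\begin{enumerate}
\item A normal sequence $y$ of length $q$ lies in $C_q$, and $N_q$ is a hull of $U+\spn(y)$.
\item Two normal sequences with the same Gram matrix differ by an element of $G\cap\Sp(N_q)$.
\item Every element of $\Skew_q$ is the Gram matrix of a normal sequence.
\item If $q\geq2$ and $g_{q-1}\geq\rho$, then every $G$-orbit of sequences in $C_q$ contains some $\iota_\xi(y)$ with $\xi\in X_q$ and $y$ normal.
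\end{enumerate}
\end{lemma}

\begin{proof}
In the linear case (1) is the definition. For (2), complete each sequence to a basis of $\HH^q$ by the dual basis of a totally isotropic complement. The two bases have the same Gram matrix.

In the affine case, $E(e,x)$ with $x\in\HH^{q-1}$ translates all $x_i$ by $x$, and $T(e,c)$ adds $c$ to all $c_i$. So for (1) and (2) we may assume $y_1=f$. If $V'$ is a totally isotropic complement of $\spn(x_2,\dots,x_q)$ in $\HH^{q-1}$, then
\[
N_q=U\oplus\spn(y)\oplus(U'_1\oplus V'),
\]
which gives (1). By \eqref{eq:gram}, $\Gamma(y)$ determines the $c_i$ and the $\la x_i,x_j\ra$. So (2) follows from the linear case.

Let $y$ be normal of length $j$, and let $a_1,\dots,a_j\in R$. There is $\nu\in N_j$ with $\la y_i,\nu\ra=a_i$ for all $i$. In the affine case we can take $\nu=f+ce+x'$ with $x'\in\HH^{j-1}$: by \eqref{eq:gram}, first solve for $x'$ using that the $x_i-x_1$ are unimodular, and then solve for $c$. For any $\xi=(x,x^*)\in X_{j+1}$, the sequence $(y,\nu+x)$ is the image under $\iota_\xi$ of a normal sequence, as one sees by adjoining $x^*$ to the totally isotropic complement. This proves (3) by induction.

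For (4), move the first entry to a normal vector by Lemma \ref{lem:move}. Suppose that the first $j<q$ entries form a normal sequence. By Lemma \ref{lem:move}(1), applied to $U+\spn(y_1,\dots,y_j)\subset N_j$, we can move the next entry to $\nu+x$ with $\nu$ as above and $x\in\HH^{g_j}$ unimodular. If $j=q-1$ we are done. Otherwise $g_j>\rho$, so we can move $x$ to the first basis vector of $\HH^{g_j}$ and continue.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $q\geq1$ and $g_q\geq0$. Every element of $Z_q$ is the image under $\Gamma$ of a cycle in $C_q$ which is a linear combination of normal sequences.
\end{proposition}

\begin{proof}
Since $Z_1=0$, we assume $q\geq2$.

\emph{The linear case.} The module $Z_q$ is generated by the $\partial(1*Y)$ with $Y\in\Skew_q$. Let $y$ be normal with $\Gamma(y)=Y$. Let $y_i^*$ be the basis of a totally isotropic complement with $\la y_i^*,y_j\ra=\delta_{ij}$, and put $y_0=\sum y_i^*$. Then $\Gamma(y_0*y)=1*Y$. The face $y_0*\partial_iy$ is normal, because $y_i$ and the $y_j^*$ with $j\neq i$ span a totally isotropic complement. So $\partial(y_0*y)$ is the required lift.

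\emph{The affine case with $q\geq3$.} Call an alternating matrix $B$ \emph{special} if $b_{ij}+b_{jl}+b_{li}=1$ for some distinct indices $i,j,l$. Any $B\in\Skew_{q+1}$ can be extended by a row and column with index $0$ so that the triples $(0,1,2)$ and $(0,3,4)$ satisfy this equation. All faces of the extended matrix other than $B$ are then special. As $\partial\partial=0$, the module $Z_q$ is generated by the $\partial B$ with $B\in\Skew_{q+1}$ special.

Fix such $B,i,j,l$. Give $R^{q+1}$, with basis $b_1,\dots,b_{q+1}$, the form with matrix $B$. Let $W$ be the submodule of vectors with coordinate sum zero. The pair $(b_j-b_i,b_l-b_i)$ is hyperbolic. If $W_0$ is its span, then $W=W_0\perp V$ with $V$ free of rank $q-2$. The linear case of Lemma \ref{lem:normal}(3), applied to $V$, gives an isometric embedding of $W$ with
\[
\HH^{q-1}=W\oplus W',\qquad W'\text{ totally isotropic},\qquad W'\perp W_0.
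\]
Put $y_a=f+b_{ai}e+(b_a-b_i)$ for $1\leq a\leq q+1$. Then $\Gamma(y)=B$ by \eqref{eq:gram}. It remains to show that each face $\partial_ay$ is normal. This means that $W_a=\{w\in W\mid w_a=0\}$ has a totally isotropic complement in $\HH^{q-1}$.

If $a\in\{i,j,l\}$, choose $w\in W_0$ with $w_a=1$; then $Rw\oplus W'$ is such a complement. Otherwise $W_0\subset W_a$. Choose $w\in W$ with $w_a=1$. After adding an element of $W_0$ to $w$, we may assume that $\la z,w\ra=1$ for some $z\in W_0$. Then
\[
Rw\oplus\{w'-\la w',w\ra z\mid w'\in W'\}
\]
is totally isotropic. It is a complement of $W_a$ because $z\in W_a$.

\emph{The affine case with $q=2$.} Here $Z_2=S_2$ has the basis $[a]$, $a\in R$, where $[a]$ is the matrix with upper right entry $a$. Let $Q$ be the quotient of $Z_2$ by the elements that can be lifted.

Consider a closed polygon $x_1,\dots,x_m$ in $\HH=R^2$, with indices modulo $m$, whose sides $x_{i+1}-x_i$ are unimodular. Put $\delta=\sum\la x_i,x_{i+1}\ra$. For $y_i=f+c_ie+x_i$, the chain $\sum(y_i,y_{i+1})$ is a cycle of normal sequences. Varying the $c_i$ in \eqref{eq:gram}, we find
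\[
[a_1]+\dots+[a_m]=0\text{ in }Q\qquad\text{whenever }a_1+\dots+a_m=\delta.
\]
The $2$-gon $(0,0),(1,0)$ has $\delta=0$, and the triangle $(0,0),(1,0),(0,1)$ has $\delta=1$. Together they give $[a]+[b]=[a+b-1]$. Hence $\psi(a)=[a+1]$ is an additive map $R\to Q$, and every $m$-gon gives $\psi(\delta-m)=0$.

For $s,t\in R$, the hexagon
\[
(0,0),\ (s,1),\ (s,0),\ (s+1,ts),\ (s,ts),\ (s,ts+1)
\]
has unimodular sides and $\delta=-s+ts^2+ts+s=t(s^2+s)$. Comparing with the case $t=0$, we see that $\psi$ vanishes on the ideal $J$ generated by all $s^2+s$. So $Q$ is a quotient of $\Lambda\otimes R/J$. The ring $R/J$ is Boolean. It is therefore killed by $2$, and it is zero unless $R$ has a residue field $\F_2$. Thus $Q=0$.
\end{proof}

\section{Degeneration at $E^2$ and homology stability}\label{sec:stab}

We now prove Theorem \ref{thm:I}, which is statement $(B_d)$ below for $\rho=\lceil\sr(R)/2\rceil$.

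\begin{theorem}\label{thm:main}
The following hold for all $d\geq0$.
\begin{enumerate}
\item[$(A_d)$] If $N$ is a hull of $U$ and $g\geq d+\rho-1$, then
\[
H_d(\Sp(\HH^g))\longrightarrow H_d(\Sp(N\perp\HH^g;U))
\]
is surjective.
\item[$(B_d)$] If $n\geq d+\rho$, then $H_d(\Sp_{2n},\Sp_{2n-2})=0$.
\end{enumerate}
\end{theorem}

Both statements are trivial for $d=0$. We fix $d\geq1$ and assume them in all smaller degrees.

\begin{proposition}\label{prop:deg}
In the linear or the affine case, suppose that $g_1\geq d+\rho-1$. Let $p+q=d+1$ with $p\geq0$ and $q\geq2$. Then every $d^1$-cycle in the term $E^1_{p,q}$ of \eqref{eq:ss} is a permanent cycle. If $q=2$, then every element of $E^1_{p,q}$ is a permanent cycle.
\end{proposition}

\begin{proof}
We have $g_q\geq p+\rho-1$ and $g_{q-1}\geq p+\rho$. Put $K=\Sp(\HH^{g_{q-1}})\subset G$, and let
\[
\eps:A=H_p(K;\Lambda[X_q])\longrightarrow H_p(K)
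\]
be induced by the augmentation. The stabiliser $K_\xi$ of $\xi\in X_q$ is the symplectic group of $(\iota_\xi N_q)^\perp$. By Shapiro's lemma, $A$ is the direct sum of the $H_p(K_\xi)$ over orbit representatives $\xi$. Define
\[
\phi:A\otimes S_q\to E^1_{p,q},\qquad\phi(\alpha\otimes\Gamma(y))=[\alpha,\iota_\xi(y)]
\]
for $\alpha\in H_p(K_\xi)$ and $y$ normal. This is well defined by Lemma \ref{lem:normal}(2), (3) and \eqref{eq:conj}.

The map $\phi$ is surjective. For $p=0$ this is Lemma \ref{lem:normal}(4). For $p\geq1$ we have $g_q\geq\rho$, so $X_q$ is a single orbit. By Lemma \ref{lem:normal}(4), every orbit of sequences then contains a normal sequence $y$. By Lemma \ref{lem:normal}(1) and $(A_p)$, the group $H_p(\Sp(\HH^{g_q}))$ surjects onto $H_p$ of the stabiliser of $y$. Shapiro's lemma now gives surjectivity.

By Proposition \ref{prop:lift} and Lemma \ref{lem:perm}(1), $\phi(A\otimes Z_q)$ consists of permanent cycles. This settles the case $q=2$, since $Z_2=S_2$.

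Next let $\alpha\in\ker\eps$ and $Y\in S_q$. Proposition \ref{prop:lift} gives a cycle $\zeta\in C_{q-1}$ of normal sequences with $\Gamma(\zeta)=\partial Y$. It is fixed by $K$. For $\xi=(x,x^*)\in X_q$, put $c(\xi)=x*\zeta$ in the linear case and $c(\xi)=(f+x)*\zeta$ in the affine case. Then $c$ is equivariant and $\partial c(\xi)=\zeta$. As in the proof of Lemma \ref{lem:normal}(3), $c(\xi)$ is the image under $\iota_\xi$ of a fixed linear combination of normal sequences. Let $Y'=\Gamma(c(\xi))$. Then $\phi(\alpha\otimes Y')=c_*(\alpha)$ is a permanent cycle by Lemma \ref{lem:perm}(2). Since $Y-Y'\in Z_q$, so is $\phi(\alpha\otimes Y)$.

Finally let $q\geq3$, and suppose that $d^1\phi(\omega)=0$. The inclusion $G\subset\Sp(M)$ and the map $\Gamma$ induce a map $E^1_{p,q-1}\to H_p(\Sp(M))\otimes S_{q-1}$. It sends $d^1\phi(\omega)$ to $(j\eps\otimes\partial)(\omega)$, where $j:H_p(K)\to H_p(\Sp(M))$ is stabilisation. As $p+1<d$ and $g_{q-1}\geq p+\rho$, the map $j$ is injective by $(B_{p+1})$. So \eqref{eq:ker} gives
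\[
\omega\in A\otimes Z_q+\ker(\eps)\otimes S_q,
\]
and $\phi(\omega)$ is a permanent cycle by the previous two paragraphs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove $(A_d)$ by induction on the rank $r$ of a free totally isotropic complement $U'$ of $U$ in $N$. For $r=0$ the two groups are equal. Let $r\geq1$. The module $U_0=U\cap U'^\perp$ is isometric to $(N\cap U'^\perp)/U'$, so it is non-degenerate. Replacing $N$ and $U$ by their intersections with $U_0^\perp$ changes neither $U'$ nor the two groups. After this replacement $U$ is dual to $U'$, and we are in the affine case.

Lemma \ref{lem:acyc}, Proposition \ref{prop:deg} and Lemma \ref{lem:edge} give $E^2_{d,0}=0$. This says that
\[
H_d(\Sp(M;U+Rf))\longrightarrow H_d(\Sp(M;U))
\]
is onto. Now $N$ is a hull of $U+Rf$, with complement $U'_1$ of rank $r-1$. So $(A_d)$ follows by induction.

For $(B_d)$ we use the linear case. Here $d^1:E^1_{p,1}\to E^1_{p,0}$ is the map $H_p(\Sp_{2n-1})\to H_p(\Sp_{2n})$. The same three results give $E^2_{d,0}=E^2_{d-1,1}=0$, and $d^1$ vanishes on $E^1_{d-1,2}$ by Proposition \ref{prop:deg}. Hence $H_d(\Sp_{2n},\Sp_{2n-1})=0$. The map $H_*(\Sp_{2n-2})\to H_*(\Sp_{2n-1})$ is split injective. It is onto in degree $d$ by $(A_d)$, applied to a coordinate line in $N=\HH$. So $H_d(\Sp_{2n-1},\Sp_{2n-2})=0$, and $(B_d)$ follows.
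\end{proof}

\section{Stability of slope two}

The purpose of this section is to prove Theorem \ref{thm:II}. We take $\Lambda=\Z$, fix $n\geq1$, and let $R$ be $k$-fold stable. Then $\sr(R)=1$, so Lemma \ref{lem:move} holds with $\rho=1$. We use the hypothesis in the following form.
\begin{enumerate}
\item[$(*)$] Any $k$ polynomials of degree $\leq1$ in $t_1,\dots,t_j$, each with coefficients generating $R$, take unit values at a common point of $R^j$.
\end{enumerate}
To see this, consider one such polynomial $a+\sum b_it_i$. Since $R/b_1R$ has stable rank one, there is $c\in(b_2,\dots,b_j)$ with $(a+c,b_1)$ unimodular. Choose $t_1$ so that $a+c+b_1t_1$ is a unit for all $k$ polynomials, and proceed by induction on $j$.

In each application of $(*)$ below, the number of polynomials is bounded in terms of $n$ alone. We let $k(n)$ be the largest of these bounds and assume $k\geq k(n)$.

Let $\Skew_q^+\subset\Skew_q$ consist of the matrices all of whose principal submatrices of even size are invertible. For $q\leq2n$, let $U_q^+$ be the set of unimodular sequences in $\HH^n$ with Gram matrix in $\Skew_q^+$. These are the sets used in \cite{SS,Sch}. They span complexes $S^+_*$ and $C^+_*$, the latter being zero above degree $2n$. Write $Z^+_q$ for the cycles in $S^+_q$.

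Splitting off one hyperbolic plane at a time and using Lemma \ref{lem:move}, we obtain the following.
\begin{itemize}
\item The map $\Gamma$ identifies the $\Sp_{2n}$-orbits in $U_q^+$ with $\Skew_q^+$. The stabilisers are conjugate to $\Sp_{2n-q}$.
\item Every $Y\in\Skew^+_{2r+1}$ is the Gram matrix of a sequence $v$ in $\HH^r$ all of whose faces $\partial_iv$ are bases. Such a sequence satisfies a relation $\sum\lambda_iv_i=0$ in which all $\lambda_i$ are units.
\end{itemize}

\begin{lemma}\label{lem:plus}
The complex $C_*^+$ is exact in degrees $<2n$, and $S_*^+$ is exact in degrees $\leq2n$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ stand for $U^+$ or $\Skew^+$. Let $L$ be a set of at most $k$ sequences of distinct symbols, closed under taking subsequences. If $\mathcal Y=U^+$, assume that all of them have length $<2n$. We claim that every map $L\to\mathcal Y$ which preserves lengths and faces extends to the cone $L\cup(o*L)$, where $o$ is a new symbol.

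For $\Skew^+$ we must choose the entries attached to the pairs $(o,i)$. For $\sigma\in L$ of odd length, the Pfaffian of $o*\sigma$ is a linear form in these entries whose coefficients are units or zero, not all zero. So $(*)$ applies.

For $U^+$ we must choose the image $x$ of $o$. If $v$ in the image of $L$ has odd length, then $\Pf\Gamma(x*v)=\la x,w\ra$ for the unimodular vector $w=\sum\pm\Pf\Gamma(\partial_iv)\,v_i$. If $v$ has even length, then $x*v$ is unimodular provided that $\la x,w\ra$ is a unit for a chosen unimodular $w\in v^\perp$. Again $(*)$ applies, and the claim follows.

We conclude by acyclic models. Let $L_q$ be the set of sequences $(T_j,\dots,T_1,i_1,\dots,i_l)$, $j,l\geq0$, with
\[
\{1,\dots,q\}\supset T_j\supsetneq\dots\supsetneq T_1\supset\{i_1<\dots<i_l\}.
\]
It is the cone, with apex $o=\{1,\dots,q\}$, on the union of the simplex $\sigma_q=(1,\dots,q)$ and the images $\delta_iL_{q-1}$ of the $q$ coface maps. The sequences in this union have length $\leq q$. By induction, the chains
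\[
h_q=o*\Bigl(\sigma_q-\sum(-1)^{i+1}\delta_ih_{q-1}\Bigr)
\]
satisfy $\partial h_q+\sum(-1)^{i+1}\delta_ih_{q-1}=\sigma_q$. For $q$ in the stated range, the claim gives inductively maps $F_y:L_q\to\mathcal Y$, $y\in\mathcal Y_q$, with $F_y(\sigma_q)=y$ and $F_y\delta_i=F_{\partial_iy}$. Then $y\mapsto F_y(h_q)$ is a contraction in that range.
\end{proof}

We need one result from \cite{Sch}. Let $e,f$ be the first two basis vectors of $\HH^{j+1}$, and let $D_a$ multiply $e$ by $a\in R^*$ and $f$ by $a^{-1}$. Conjugation by $D_a$ on $\Sp_{2j+1}$ centralises $\Sp_{2j}$. It sends $E(e,x)$ to $E(e,ax)$ for $x\in\HH^j$, and $T(e,c)$ to $T(e,a^2c)$. These formulas define an action $a\mapsto\la a\ra$ of the whole monoid $(R,\cdot)$ on $\Sp_{2j+1}$, in which $\la0\ra$ is the retraction onto $\Sp_{2j}$. Thus
\[
H_p(\Sp_{2j+1})=H_p(\Sp_{2j})\oplus\tilde H,\qquad\tilde H=\ker\la0\ra.
\]
For a sequence $a$ in $R$ and a set of indices $I$, write $a_I=\sum_{i\in I}a_i$.

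\begin{proposition}[{\cite[Proposition 5.3 and its proof, Example 5.7]{Sch}}]\label{prop:ql}
Let $R$ be any commutative ring, $P\in R[X]$, and $a_1,\dots,a_m\in R$ with $m>2p\deg P$. Then $\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}\la P(a_I)\ra$ acts locally nilpotently on $\tilde H$.
\end{proposition}

Consider now the spectral sequence \eqref{eq:ss} for $G=\Sp_{2n}$ and $C_*^+$, in the range $p\leq2n$. Put $A_r=H_p(\Sp(\HH^{n-r}))$, where $\HH^n=\HH^r\perp\HH^{n-r}$, and let $\eps:A_{r+1}\to A_r$ be stabilisation. For $r=\lceil q/2\rceil$, define
\[
\phi:A_r\otimes S_q^+\to E^1_{p,q},\qquad\phi(\alpha\otimes\Gamma(v))=[\alpha,v],
\]
using sequences $v\in U_q^+$ that lie in $\HH^r$. Two such sequences with the same Gram matrix differ by an element of $\Sp(\HH^r)$. So $\phi$ is well defined, and \eqref{eq:conj} gives
\[
d^1\phi=\phi(1\otimes\partial)\quad(q\text{ even}),\qquad d^1\phi=\phi(\eps\otimes\partial)\quad(q\text{ odd}).
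\]
By Shapiro's lemma, $\phi$ is bijective for even $q$. For odd $q$ it is injective, and its image has a complement consisting of one copy of $\tilde H\subset H_p(\Sp_{2n-q})$ for each $Y\in\Skew_q^+$.

\begin{lemma}\label{lem:tilde}
For odd $q<2n$, these copies of $\tilde H$ consist of permanent cycles.
\end{lemma}

\begin{proof}
Let $q=2r+1$. Choose $v$ in $\HH^r$ with $\Gamma(v)=Y$ and $\sum\lambda_iv_i=0$ as above. Let $e$ be the first basis vector of $\HH^{n-r}$. For $c\in R^q$ such that $|c|=\sum c_i$ is a unit, the sequence
\[
v(c)=(v_i+\lambda_i^{-1}c_ie)_{1\leq i\leq q}
\]
is a basis of $\HH^r\oplus Re$ with Gram matrix $Y$. Its stabiliser is $K=\Sp(\HH^{n-r};Re)=\Sp_{2n-q}$. Put $v^0=v(1,0,\dots,0)$. If $|c|=1$, then $v(c)=E(e,x)v^0$ for some $x\in\HH^r$, and $E(e,x)$ commutes with $K$. Moreover $D_av(c)=v(ac)$. So \eqref{eq:conj} gives
\begin{equation}\label{eq:inv}
[\alpha,v(c)]=[\la\,|c|^{-1}\ra\alpha,v^0],\qquad\alpha\in H_p(K).
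\end{equation}

Put $m=2^{q+1}p+1$. By $(*)$ we can choose, one at a time, elements $b_1,\dots,b_q,a_1,\dots,a_m$ all of whose non-empty partial sums are units. Let $t=a_I$ with $I\neq\emptyset$. For $J\subset\{1,\dots,q\}$, let $c^J$ be the sum of $(t,0,\dots,0)$ and the vector with entries $b_i$ for $i\in J$ and $0$ elsewhere. The face $\partial_iv(c^J)$ does not depend on whether $i\in J$. Hence $\sum_J(-1)^{|J|}v(c^J)$ is a cycle, and it is fixed by $K$. By Lemma \ref{lem:perm}(1) and \eqref{eq:inv}, $[\tau(t)\alpha,v^0]$ is a permanent cycle, where
\[
\tau(t)=\sum_J(-1)^{|J|}\la(t+b_J)^{-1}\ra.
\]
It therefore suffices to show that $Q=\tilde H/\sum_{I\neq\emptyset}\tau(a_I)\tilde H$ is zero.

The remaining step is a special case of the argument for the Limit Theorem of \cite{Sch}. Put
\[
P_J(X)=\prod_{J'\neq J}(X+b_{J'}),\qquad\gamma(t)=\sum_J(-1)^{|J|}\la P_J(t)\ra.
\]
For $I\neq\emptyset$, the operator $\gamma(a_I)$ is a multiple of $\tau(a_I)$, so it kills $Q$. Thus $\gamma(0)$ acts on $Q$ as $\sum_I(-1)^{|I|}\gamma(a_I)$, which is locally nilpotent by Proposition \ref{prop:ql}. But $P_J(0)=0$ for $J\neq\emptyset$, and $P_\emptyset(0)$ is a unit. So $\gamma(0)$ is invertible on $Q$, and $Q=0$.
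\end{proof}

\begin{theorem}\label{thm:two}
If $R$ is $k(n)$-fold stable, then $H_d(\Sp_{2n},\Sp_{2n-2};\Z)=0$ for $d<2n$.
\end{theorem}

\begin{proof}
We show that all $d^1$-cycles with $p\leq2n$ are permanent cycles. By Lemma \ref{lem:tilde}, it suffices to treat those in the image of $\phi$.

For $q=2r$, these form $\phi(A_r\otimes Z^+_{2r})$. By Lemma \ref{lem:plus}, $Z^+_{2r}$ is generated by the $\partial Y$ with $Y\in\Skew^+_{2r+1}$. If $v$ is a sequence in $\HH^r$ with $\Gamma(v)=Y$, then $\partial v\in C^+_{2r}$ is a cycle fixed by $\Sp(\HH^{n-r})$. So Lemma \ref{lem:perm}(1) applies.

For $q=2r+1$, by \eqref{eq:ker} they form
\[
\phi\bigl(A_{r+1}\otimes Z_q^++\ker(\eps)\otimes S_q^+\bigr).
\]
The first summand gives $d^1$-boundaries, by Lemma \ref{lem:plus}. For the second, let $Y$ and $v$ be as before. By $(*)$ there is $x\in\HH^r$ such that $\Pf\Gamma(x*v')$ is a unit for every subsequence $v'$ of $v$ of odd length $<2r$. Let $X$ be the set of hyperbolic pairs $(e,f)$ in $\HH^{n-r}$. It is a single $\Sp(\HH^{n-r})$-orbit. The map
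\[
c:X\to C_q^+,\qquad c(e,f)=(x+e)*\partial v,
\]
satisfies $\partial c(e,f)=\partial v$. By Lemma \ref{lem:perm}(2), $\phi(\ker(\eps)\otimes Y')$ consists of permanent cycles, where $Y'=\Gamma(x*\partial v)$. Since $Y-Y'\in Z_q^+$, the same holds for $Y$.

Lemmas \ref{lem:edge} and \ref{lem:plus} now give $E^2_{d,0}=E^2_{d-1,1}=0$ for $d<2n$. Also $d^1$ vanishes on $E^1_{*,2}$, because $\partial$ vanishes on $S_2^+$. So $H_p(\Sp_{2n-1})\to H_p(\Sp_{2n})$ is onto for $p<2n$ and injective for $p<2n-1$. By Lemma \ref{lem:tilde} with $q=1$, this map kills $\tilde H$. Hence its restriction to $H_p(\Sp_{2n-2})$ has the same two properties.
\end{proof}

\section{Optimality}

In this last section we prove Theorem \ref{thm:III}. Both parts rest on the following Lusternik--Schnirelmann type estimate.

\begin{lemma}\label{lem:cup}
Let $V$ be a discrete valuation ring with fraction field $F$, and let $G\subset\Sp_{2n-2}(F)$ be a subgroup. Let $c_1,\dots,c_n$ be cohomology classes of $G$, with coefficients in a field, which vanish on the stabiliser in $G$ of every $V$-lattice in $F^{2n-2}$. Then $c_1\cdots c_n=0$.
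\end{lemma}

\begin{proof}
The group $G$ acts on the Bruhat--Tits building of $\Sp_{2n-2}(F)$. This is a contractible simplicial complex of dimension $n-1$, and the stabiliser $G_\sigma$ of each simplex $\sigma$ fixes a lattice; see \cite{AN}. For $0\leq j<n$, take the union of the open stars, in the barycentric subdivision, of the barycentres of the $j$-simplices. The Borel constructions of these $n$ open sets cover a model of $BG$. Each of them is homotopy equivalent to a disjoint union of spaces $BG_\sigma$. So $c_{j+1}$ vanishes on the $j$-th set, and the product is zero.
\end{proof}

\begin{theorem}\label{thm:curve}
Let $A=\C[x,y]/(y^2-x^3+x)$ and $n\geq1$. Then the map $H_n(\Sp_{2n-2}(A);\Q)\to H_n(\Sp_{2n}(A);\Q)$ is not surjective.
\end{theorem}

\begin{proof}
The group $\Pic(A)$ is the group of complex points of an elliptic curve, so it has infinite rank. Choose invertible ideals $I_1,\dots,I_n$ and homomorphisms $\chi_i:\Pic(A)\to\Q$ with $\chi_i(I_j)=\delta_{ij}$.

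Since $I_j\oplus I_j^{-1}\cong A^2$, multiplication by $t$ on $I_j$ and by $t^{-1}$ on $I_j^{-1}$ defines an element $g_j\in\SL_2(A\otimes_\C\C(t))$. Place $g_j$ in the $j$-th diagonal block of $\Sp_{2n}$. The $g_j$ then define a homomorphism from $\Z^n$, and we let $z$ be the image of the fundamental class in $H_n(\Z^n)$.

We show that, for every finite extension $K$ of $\C(t)$, the class $z$ does not come from $\Sp_{2n-2}(A\otimes K)$. This suffices. Homology commutes with filtered colimits, so the same then holds over $\overline{\C(t)}$. That field is isomorphic to $\C$, and so $A\otimes_\C\overline{\C(t)}\cong A$ as rings.

Let $\mathcal O\subset K$ be a discrete valuation ring over $t=0$, with uniformiser $\pi$ and valuation $v$. Put $\mathcal R=A\otimes\mathcal O$, so that $\mathcal R/\pi=A$ and $\mathcal R[1/\pi]=A\otimes K$. Put $V=\mathcal R_{(\pi)}$. By a \emph{model} we mean a finitely generated $\mathcal R$-submodule $L\subset(A\otimes K)^m$ with $L[1/\pi]=(A\otimes K)^m$.

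By d\'evissage, the Grothendieck group of finitely generated $\mathcal R$-modules killed by a power of $\pi$ is $K_0(A)$. For $g\in\GL_m(A\otimes K)$, put
\[
\beta(g)=[L/L']-[gL/L']\in K_0(A),
\]
where $L$ and $L'\subset L\cap gL$ are models. This does not depend on the choices, and it defines a homomorphism which is additive under block sums. If $g$ fixes a $V$-lattice, then it fixes the intersection of that lattice with $(A\otimes K)^m$. This intersection is a model, because $V\cap\mathcal R[1/\pi]=\mathcal R$. So $\beta(g)=0$ in that case.

By Lemma \ref{lem:cup}, the product of the classes
\[
c_i=\chi_i\circ\det\circ\beta\in H^1(\Sp_{2n}(A\otimes K);\Q)
\]
vanishes on $\Sp_{2n-2}(A\otimes K)$. On the other hand, $\beta(g_j)=v(t)([I_j]-[I_j^{-1}])$, so $c_i(g_j)=2v(t)\delta_{ij}$. Hence $c_1\cdots c_n$ is non-zero on $z$.
\end{proof}

\begin{theorem}\label{thm:field}
Let $R$ be a local ring whose residue field $K$ is a global field, or contains $\Q(t)$ or $\F_p(u,t)$. Then $H_{2n}(\Sp_{2n-2}(R);\Z)\to H_{2n}(\Sp_{2n}(R);\Z)$ is not surjective for any $n\geq1$.
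\end{theorem}

\begin{proof}
For $t,u\in K^*$, the commuting matrices $\operatorname{diag}(t,t^{-1})$ and $\operatorname{diag}(u,u^{-1})$ define a class $z\in H_2(\SL_2(K))$. It lifts to $R$, because $t$ and $u$ lift to units. It therefore suffices to choose $t$ and $u$ so that the cross product $z^{\times n}\in H_{2n}(\Sp_{2n}(K))$ does not come from $\Sp_{2n-2}(F)$ for any finitely generated subfield $F\subset K$ containing $t$ and $u$.

Suppose first that $K$ is global; it is then enough to treat $F=K$. Choose an odd prime $\ell>n$ different from the characteristic, and a discrete valuation $v$ whose residue field $\kappa$ contains a primitive $\ell$-th root of unity. Choose a surjection $\chi:\kappa^*\to\Bbbk=\F_\ell$, a uniformiser $t$, and a $v$-unit $u$ with $\chi(\bar u)\neq0$.

In the other cases take the given $t$ and $u$, with $u=2$ in characteristic zero. The $t$-adic valuation of $\Q(t)$ or $\F_p(u,t)$ extends to a discrete valuation $v$ of $F$, with residue field $\kappa$ say. As $\bar u\in\kappa^*$ has infinite order, there is a homomorphism $\chi:\kappa^*\to\Bbbk=\Q$ with $\chi(\bar u)\neq0$.

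In either case, composing $\chi$ with the tame symbol of $v$ gives a class
\[
c\in\operatorname{Hom}(K_2(F),\Bbbk)=H^2(\SL(F);\Bbbk).
\]
Let $V$ be the valuation ring of $v$. The tame symbol vanishes on $K_2(V)$, so $c$ vanishes on $\SL(V)$. Conjugation by $\GL(F)$ acts trivially on $K_2(F)$. So $c$ vanishes on all lattice stabilisers, and $c^n=0$ on $\Sp_{2n-2}(F)$ by Lemma \ref{lem:cup}.

The image of $z$ in $K_2(F)$ is $\{t,u\}^{\pm2}$ \cite[\S8]{Mil}. Hence $c(z)=\pm2v(t)\chi(\bar u)\neq0$. Since $\SL_2(F)$ is perfect, the restriction of $c$ to $\SL_2(F)^n$ is the sum of its pullbacks from the $n$ factors. Therefore $c^n(z^{\times n})=n!\,c(z)^n\neq0$.
\end{proof}

\end{document}
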